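\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tw}{\operatorname{twist}}
\newcommand{\rb}{\operatorname{rainbow}}
\allowdisplaybreaks

\title{Tight bounds for mixed layouts of ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the maximum mixed page number of an ordered graph with no $k$-thick pattern is $\Theta(k^2\log k)$. The upper bound needs no assumption on the degrees, and the lower bound is attained by matchings. This settles a problem left open by Haun, Merker and Pupyrev.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices. Two edges with four distinct endpoints \emph{cross} if their endpoints alternate, and \emph{nest} if both endpoints of one lie between the endpoints of the other. A \emph{stack} is a set of edges no two of which cross, and a \emph{queue} is a set of edges no two of which nest. The \emph{mixed page number} of an ordered graph is the least number of parts in a partition of its edges into stacks and queues. Such layouts arise in sorting~\cite{even} and in book embeddings~\cite{bernhart}; see~\cite{dujmovic} for further applications.

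When only one kind of part is allowed, the obstructions are well understood. A \emph{$k$-twist} is a set of $k$ pairwise crossing edges, and a \emph{$k$-rainbow} is a set of $k$ pairwise nesting edges. Heath and Rosenberg~\cite{heath} showed that $k-1$ queues suffice when there is no $k$-rainbow. Gy\'arf\'as~\cite{gyarfas} showed that boundedly many stacks suffice when there is no $k$-twist. Davies and McCarty~\cite{daviesmccarty} made this bound polynomial, and Davies~\cite{davies} improved it to $O(k\log k)$, which matches a lower bound of Kostochka~\cite{kostochka}.

Haun, Merker and Pupyrev~\cite{haun} introduced the corresponding obstructions for mixed layouts. A \emph{$k$-thick twist} is obtained from a $k$-twist by replacing each edge with a $k$-rainbow, and a \emph{$k$-thick rainbow} is obtained from a $k$-rainbow by replacing each edge with a $k$-twist. These are the two \emph{$k$-thick patterns}, and each has mixed page number $k$. They proved that an ordered graph with no $k$-thick pattern as a subgraph has mixed page number bounded by a polynomial in $k$ and its maximum degree. This left open whether the degree is needed, and what the correct dependence on $k$ is. We answer both questions.

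\begin{theorem}\label{main}
For every $k\ge 2$, every ordered graph with no $k$-thick pattern has mixed page number at most $2\cdot 10^6\,k^2\lceil\log_2 k\rceil$.
\end{theorem}

We have not tried to optimise the constant. The order of magnitude is best possible, even for graphs of maximum degree one.

\begin{theorem}\label{lower}
For every $k\ge 2$, there is an ordered matching with no $k$-thick pattern and with mixed page number at least $\frac18 (k-1)^2\ln k$.
\end{theorem}

A set of edges is \emph{separated} if all of its left endpoints precede all of its right endpoints. For separated graphs the logarithm disappears.

\begin{theorem}\label{separated}
For every $k\ge 2$, the maximum mixed page number of a separated ordered graph with no $k$-thick pattern lies between $(k-1)^2$ and $250k^2$.
\end{theorem}

Separated matchings are just permutations, and their stacks and queues are the monotone subsequences. So Theorem~\ref{separated} gives a quantitative form of a theorem of Vatter~\cite{vatter}, that permutations avoiding a fixed layered pattern and a fixed colayered pattern have monotone subsequences of linear length.

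Theorem~\ref{main} is proved in Sections~\ref{sec:prelim}--\ref{sec:main}, and the upper bound in Theorem~\ref{separated} is obtained along the way. The constructions for both lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We cut the graph into separated pieces using the pillars of Davies and McCarty~\cite{daviesmccarty}. Each piece is then split into a part for the stacks and a part for the queues. The stack part of each piece needs $O(k^2)$ stacks, and a Tur\'an-type lemma in the style of~\cite{davies} lets all the pieces share $O(k^2\log k)$ stacks.

The queues are more delicate, since a rainbow can pass through arbitrarily many pieces. We arrange that wherever a piece contributes many edges to a rainbow, it also contains many nested $k$-twists. The difficulty is that $k$-twists from different pieces need not nest with each other. So we record the places where this can fail, choose the pillars to move away from these places quickly, and allow later pieces fewer queues until that has happened.

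Throughout, $k\ge2$ is fixed and $G$ is an ordered graph on $[n]=\{1,\dots,n\}$. An edge $e$ has endpoints $\ell(e)<r(e)$. We write $e\prec f$ if $\ell(e)<\ell(f)<r(e)<r(f)$, and we say that $e$ \emph{encloses} $f$ if $\ell(e)<\ell(f)<r(f)<r(e)$. For sets of edges, $A\prec B$ means that $e\prec f$ for all $e\in A$ and $f\in B$, and similarly for enclosure. Thus a $k$-thick twist consists of $k$-rainbows $R_1,\dots,R_k$ with $R_i\prec R_j$ for all $i<j$.

For a set of edges $X$, let $\tw(X)$ and $\rb(X)$ be the sizes of its largest twist and its largest rainbow. Enclosure is a partial order, so $X$ is a union of $\rb(X)$ queues. The \emph{depth} $\delta(X)$ is the largest $t$ such that $X$ contains $k$-twists $T_1,\dots,T_t$, each enclosing the next. So $X$ has no $k$-thick rainbow exactly when $\delta(X)\le k-1$.

Now suppose that $X$ is separated. We view each edge $e\in X$ as the point $(\ell(e),r(e))$ in the plane. Then $e\prec f$ exactly when both coordinates of $e$ are smaller than those of $f$, and so $\prec$ is a partial order on $X$. The \emph{height} $h(e)$ is the size of the largest twist in $X$ whose last edge is $e$. The \emph{layers} of $X$ are the classes of edges of equal height. There are $\tw(X)$ layers, and each is a stack. We need the following property of layers, which is the key step in the colouring lemma for permutation graphs in~\cite{davies}.

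\begin{lemma}\label{layers}
Let $X$ be separated, and let $e,f\in X$ satisfy $h(e)<h(f)$ and $r(e)<r(f)$. Then there is an edge $e^*\prec f$ in the layer of $e$ with $r(e^*)\ge r(e)$. The same holds with $\ell$ in place of $r$.
\end{lemma}

\begin{proof}
Some edge $e'\prec f$ has height $h(e)$. If $r(e')\ge r(e)$, take $e^*=e'$. Otherwise, since $e'\not\prec e$, we have $\ell(e)\le \ell(e')<\ell(f)$. Then $e\prec f$, and we take $e^*=e$. The second statement follows by exchanging the two coordinates.
\end{proof}

\section{Pillar assignments}\label{sec:pillars}

The \emph{gaps} of $G$ are the numbers $\frac32,\frac52,\dots,n-\frac12$. An edge $e$ \emph{covers} a gap $p$ if $\ell(e)<p<r(e)$. Let $J$ be a set of consecutive gaps. An edge is \emph{inside} $J$ if every gap that it covers is in $J$, and a vertex is \emph{interior} to $J$ if it lies between two gaps of $J$.

A \emph{pillar assignment} is a rooted tree of sets of consecutive gaps, called \emph{arches}, built as follows. The root is the set of all gaps. In each arch $K$ we choose a gap $p_K$, its \emph{pillar}. The children of $K$ are the set of gaps of $K$ to the left of $p_K$ and the set of those to the right of $p_K$, whenever these sets are non-empty. The \emph{piece} $E_K$ consists of the edges inside $K$ that cover $p_K$. We also choose a partition $E_K=S_K\cup Q_K$. The pieces are separated, and they partition $E(G)$.

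Let $K$ be an arch, let $J\subseteq K$ be a set of consecutive gaps, and let $K'$ be a proper ancestor of $K$. A layer of $S_{K'}$ is \emph{active} in $J$ if one of its edges has an endpoint interior to $J$. The \emph{degree} $d(K)$ is the number of layers, taken over all proper ancestors of $K$, that are active in $K$. It depends only on the choices made at the proper ancestors of $K$.

\begin{lemma}\label{stacks}
In every pillar assignment, $\bigcup_K S_K$ is a union of at most $\max_K\,(d(K)+\tw(S_K))$ stacks.
\end{lemma}

\begin{proof}
Going down the tree, give the layers of $S_K$ distinct colours that avoid the colours of the $d(K)$ layers active in $K$. Consider two crossing edges $e\in S_K$ and $f\in S_{K'}$. If $K=K'$, then they are in different layers. Otherwise, since they cover a common gap, we may assume that $K'$ is a proper ancestor of $K$. An endpoint of $f$ lies strictly between the endpoints of $e$, so the layer of $f$ is active in $K$. In both cases $e$ and $f$ get different colours.
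\end{proof}

We choose the pillars by a weighted form of divide and conquer. After its pillar has been chosen, an arch may create finitely many \emph{marks}. Each mark is placed at one of its gaps and has a positive \emph{initial weight}. An arch $K$ \emph{inherits} every mark that was created by a proper ancestor and is placed at a gap of $K$. If such a mark $m$ was created $a$ generations above $K$, then its weight $w_K(m)$ is $(3/2)^a$ times its initial weight. The pillar $p_K$ is \emph{balanced} if the marks strictly to its left carry at most half of the total weight inherited by $K$, and so do the marks strictly to its right. A balanced pillar always exists.

\begin{lemma}\label{marks}
Suppose that every proper ancestor of $K$ has a balanced pillar and creates marks of total initial weight at most $2$. Then the total weight inherited by $K$ is at most $12$.
\end{lemma}

\begin{proof}
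The root inherits nothing. If an arch inherits weight at most $12$, then each of its children inherits weight at most $\frac32(6+2)=12$.
\end{proof}

\section{Extremal results}\label{sec:extremal}

In this section we prove a weighted inequality for separated sets (Theorem~\ref{weighted}) and use it twice. It first tells us how to split a piece (Lemma~\ref{split}), and then gives the Tur\'an-type result that controls the degrees (Lemma~\ref{turan}).

We begin with the planar case of a covering theorem of B\'ar\'any and Lehel~\cite{barany}. The \emph{box} spanned by two points, not necessarily distinct, is the smallest closed axis-parallel rectangle containing both.

\begin{lemma}\label{boxes}
Every finite non-empty set $Z$ in the plane is covered by five boxes, each spanned by two points of $Z$.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be a leftmost, a rightmost, a lowest and a highest point of $Z$, respectively. A point of $Z$ that is lower than both $a$ and $b$ lies in the box of $a,c$ or the box of $c,b$. One that is higher than both lies in the box of $a,d$ or the box of $d,b$. Every other point of $Z$ lies in the box of $a,b$.
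\end{proof}

A \emph{slicing} of a separated set $X$ is a partition into at most $k$ possibly empty sets $X_j$, the \emph{slices}, such that every twist, listed in the order $\prec$, meets each slice in consecutive edges. Let $y\colon X\to\mathbb{R}_{\ge0}$. An assignment of non-negative weights to some subsets of $X$ is a \emph{cover} of $y$ if for each $e\in X$, the sets containing $e$ have total weight at least $y(e)$. We write $y(Y)=\sum_{e\in Y}y(e)$.

The labelling in the next proof adapts the argument of Suk and Zeng~\cite{suk} for their positive fraction Erd\H{o}s--Szekeres theorem.

\begin{theorem}\label{weighted}
Let $X$ be a separated set with no $k$-thick twist, let $(X_j)$ be a slicing of $X$, and let $\pi_j$ be positive reals with $\sum_j\pi_j\le1$. Let $y\colon X\to\mathbb{R}_{\ge0}$. Suppose that $y$ has a cover by twists of total weight $\beta$, and that for each $j$, the restriction of $y$ to $X_j$ has a cover by rainbows in $X_j$ of total weight $\alpha_j$. Then
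\[
y(X)\le 75k^2\beta+50k\sum_j \frac{(\delta(X_j)+1)\,\alpha_j}{\pi_j}.
\]
\end{theorem}

\begin{proof}
Choose any reals $\sigma_j>\alpha_j/\pi_j$, and let $z(e)=y(e)/\sigma_j$ for $e\in X_j$. Dividing the weights of the rainbows in $X_j$ by $\sigma_j$ gives a cover of $z$ by rainbows of total weight at most $1$. In particular, the points of $X$ on any horizontal or vertical line have total $z$-weight at most $1$.

For $e\in X$, let $g(e)$ be the largest $q\ge0$ for which there are edges $e_0\prec\dots\prec e_q=e$ of $X$ such that each set $B_i=\{f\in X: e_{i-1}\prec f\prec e_i\}$ has $z(B_i)\ge1$. In such a sequence $B_i\prec B_{i'}$ for all $i<i'$, so at most $k-1$ of these sets contain a $k$-rainbow. Each of the others is met by rainbows of total weight at least $1/(k-1)$, and no rainbow meets two of them. Hence $g(e)\le 2k-2$.

Partition $X$ into \emph{classes} according to the slice and the value of $g$. If $e\prec f$ then $g(e)\le g(f)$, since $f$ can replace $e$ at the end of a sequence. So along a twist, the value of $g$ changes at most $2k-2$ times and the slice changes at most $k-1$ times. Thus every twist meets at most $3k$ classes. Writing $\beta(Y)$ for the total weight of the twists meeting a class $Y$, we get $\sum_Y\beta(Y)\le 3k\beta$.

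Now fix a class $Y\subseteq X_j$. For $e\in Y$, let $g'(e)$ be the largest $q\ge0$ for which there are edges $e_0,\dots,e_q=e$ of $Y$, each enclosing the next, such that each set
\[
B'_i=\{f\in Y: e_{i-1}\text{ encloses }f\text{ and }f\text{ encloses }e_i\}
\]
has $z(B_i')\ge1$, that is, $y(B'_i)\ge\sigma_j$. At most $\delta(X_j)$ of these sets contain a $k$-twist. Each of the others is met by twists of total weight at least $\sigma_j/k$, and no twist meets two of them. Hence $g'$ takes at most $1+\delta(X_j)+k\beta(Y)/\sigma_j$ values.

Let $Z$ be the set of edges of $Y$ with some given value of $g'$, and consider the box spanned by two edges of $Z$. The points of $Z$ in its interior have $z$-weight less than $1$. Indeed, otherwise the two edges would cross and differ in $g$, or nest and differ in $g'$. The boundary of the box lies on four lines and so contributes at most $4$. By Lemma~\ref{boxes}, $z(Z)\le25$. Therefore
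\[
y(Y)\le 25\big((\delta(X_j)+1)\sigma_j+k\beta(Y)\big).
\]
Each slice contains at most $2k$ classes. The theorem follows by summing over all classes and letting each $\sigma_j$ tend to $\alpha_j/\pi_j$.
\end{proof}

By duality, this inequality yields a partition. The freedom to choose the numbers $\pi_j$ will be essential in Section~\ref{sec:main}.

\begin{lemma}\label{split}
Let $X$, $(X_j)$ and $(\pi_j)$ be as in Theorem~\ref{weighted}. Then there is a partition $X=S\cup Q$ such that $\tw(S)\le150k^2$ and, for every $j$,
\[
\rb(Q\cap X_j)\le \frac{100k(\delta(X_j)+1)}{\pi_j}.
\]
\end{lemma}

\begin{proof}
Let $a=75k^2$ and $b_j=50k(\delta(X_j)+1)/\pi_j$. We claim that there is an $x\in[0,1]^X$ with $x(T)\le a$ for every twist $T\subseteq X$, and $|R|-x(R)\le b_j$ for every $j$ and every rainbow $R\subseteq X_j$. Suppose not. By Farkas' lemma, there are non-negative weights $\beta_T$ and $\alpha_R$ on the non-empty such twists and rainbows so that for all $x\in[0,1]^X$,
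\[
\sum_T\beta_T\,x(T)+\sum_R\alpha_R\,(|R|-x(R))>a\sum_T\beta_T+\sum_j b_j\sum_{R\subseteq X_j}\alpha_R.
\]
The minimum of the left side is $y(X)$, where $y(e)=\min\{\sum_{T\ni e}\beta_T,\ \sum_{R\ni e}\alpha_R\}$. This contradicts Theorem~\ref{weighted}. So $x$ exists, and we can take $S=\{e: x(e)\ge\frac12\}$ and $Q=X\setminus S$.
\end{proof}

With a single slice and $\pi_1=1$, Lemma~\ref{split} partitions a separated set with no $k$-thick pattern into $150k^2$ stacks and $100k^2$ queues. This is the upper bound in Theorem~\ref{separated}.

Next we show that there cannot be too many large twists side by side.

\begin{lemma}\label{manytwists}
Let $N$ be a positive integer, and let $X$ be a separated set with no $k$-thick pattern and with $\tw(X)\le N$. Let $T_1,\dots,T_N$ be non-empty twists in $X$ such that for each $i<N$, all right endpoints of $T_i$ are smaller than all right endpoints of $T_{i+1}$. Then some $T_i$ has at most $175k^2$ edges. The same holds with left endpoints in place of right endpoints.
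\end{lemma}

\begin{proof}
By the symmetry between the coordinates, it is enough to consider right endpoints. Let $Z=T_1\cup\dots\cup T_N$, and note that the edges of $Z$ have distinct right endpoints. List any queue contained in $Z$ by increasing right endpoint. Its left endpoints are then non-decreasing. Two consecutive edges can share a left endpoint only if they come from different twists $T_i$, which happens at most $N-1$ times. So deleting at most $N-1$ edges leaves a twist, and the queue has fewer than $2N$ edges.

By Dilworth's theorem~\cite{dilworth}, $Z$ is a union of at most $2N$ rainbows. Theorem~\ref{weighted}, applied to $Z$ with a single slice and $y\equiv1$, now gives $|Z|\le75k^2N+50k^2\cdot2N=175k^2N$.
\end{proof}

We can now prove our Tur\'an-type lemma. The way that twists are extracted from the active layers follows~\cite{davies}.

\begin{lemma}\label{turan}
Suppose that $G$ has no $k$-thick pattern. Let $N$ be a positive integer, and let $K$ be an arch with $d(K)\le N$. Then there is a set $M\subseteq K$ of at most $2N^2$ gaps, depending only on the choices made at the proper ancestors of $K$, with the following property. For every set $J\subseteq K\setminus M$ of consecutive gaps, fewer than $700k^2$ of the layers counted by $d(K)$ are active in $J$.
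\end{lemma}

\begin{proof}
We consider only the layers counted by $d(K)$, and say that a layer \emph{meets} a set of vertices if one of its edges has an endpoint in that set. Scan the interior vertices of $K$ from left to right and collect them into groups, closing a group as soon as at least $700k^2$ layers meet it. Some vertices may be left over at the end. Let $M$ consist of the gaps $v+\frac12$, where $v$ is the last vertex of a closed group. No such $v$ is interior to a set $J$ as in the statement, so fewer than $700k^2$ layers are active in $J$. It remains to bound the number of closed groups.

Suppose that there are at least $2N^2$ of them. Call a layer \emph{left} or \emph{right} according to the side of $K$ on which its pillar lies. There are $N^2$ groups that are each met by at least $350k^2$ left layers, or $N^2$ groups that are each met by at least $350k^2$ right layers.

Consider the first case. Let $X$ be the set of edges of left layers whose right endpoint is interior to $K$. These edges all cover the first gap of $K$, so $X$ is separated. Also $\tw(X)\le N$, since each layer is a stack. Order the left layers by the positions of their pillars from left to right, and then by height. We claim the following.
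\begin{itemize}
\item[$(*)$] If $e,f\in X$, the layer of $e$ precedes the layer of $f$, and $r(e)<r(f)$, then some $e^*\prec f$ in the layer of $e$ has $r(e^*)\ge r(e)$.
\end{itemize}
If $e$ and $f$ belong to the same piece, then this is Lemma~\ref{layers}. Otherwise let $p$ be the pillar of the piece containing $e$. The arch of $f$ is a descendant of the arch of $e$ and lies to the right of $p$. So $\ell(e)<p<\ell(f)$, and we can take $e^*=e$. This proves $(*)$. Note that $e^*\in X$, since $r(e)\le r(e^*)<r(f)$.

Divide the $N^2$ groups, in order, into $N$ batches of $N$ groups. For each batch, form the $0$--$1$ matrix that records which left layers meet which of its groups. It has at least $350k^2N$ ones and at most $2N-1$ diagonals, so some diagonal has $q>175k^2$ ones. This gives edges $e_1,\dots,e_q\in X$ from increasing layers, with right endpoints in increasing groups of the batch. Put $e_q^*=e_q$, and for $i=q-1,\dots,1$ obtain $e_i^*$ by applying $(*)$ to $e_i$ and $e_{i+1}^*$. The result is a $q$-twist whose right endpoints lie in $[r(e_1),r(e_q)]$. The $N$ twists obtained from the $N$ batches contradict Lemma~\ref{manytwists}.

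In the second case, let $X$ be the set of edges of right layers whose left endpoint is interior to $K$, and order the right layers by the same rule. Then $(*)$ holds with $\ell$ in place of $r$. Within one piece this is again Lemma~\ref{layers}. For different pieces, the arch of $e$ lies to the left of the pillar $p$ of the piece containing $f$, so $r(e)<p<r(f)$ and $e\prec f$. The rest of the argument is unchanged, with left endpoints in place of right endpoints.
\end{proof}

\section{Main result}\label{sec:main}

Let $\lambda=\lceil\log_2k\rceil$ and $N=2^{15}k^2\lambda$. Together with Lemma~\ref{stacks}, the following theorem partitions $E(G)$ into at most $N+301k^2$ stacks and at most $108\cdot10^4k^2\lambda$ queues. It therefore implies Theorem~\ref{main}.

\begin{theorem}\label{assignment}
If $G$ has at least one edge and no $k$-thick pattern, then $G$ has a pillar assignment such that
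\begin{itemize}
\item $\tw(S_K)\le301k^2$ and $d(K)\le N$ for every arch $K$, and
\item $\rb\left(\bigcup_KQ_K\right)\le108\cdot10^4k^2\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
We build the assignment from the root down, always choosing balanced pillars. Each arch creates \emph{degree marks} of total initial weight at most $1$, and \emph{depth marks} of total initial weight at most $1$. So by Lemma~\ref{marks}, every arch inherits weight at most $12$. Each depth mark $m$ has a \emph{scale} $s(m)\in\{0,\dots,\lambda-1\}$.

Let $K$ be an arch whose proper ancestors have all been processed, and choose a balanced pillar $p_K$.

\medskip\noindent\emph{Degree marks.}
We first check that $d(K)\le N$. Each ancestor has at most $301k^2$ layers, so this is clear if $K$ has fewer than $82\lambda$ proper ancestors. Otherwise let $K'$ be the ancestor $82\lambda$ generations above $K$. As described below, $K'$ has placed a mark of initial weight $1/(2N^2)$ at each gap of the set given by Lemma~\ref{turan}. Since $N\le2^{18\lambda}$, we have $(3/2)^{82\lambda}>2^{41\lambda}\ge24N^2$. So any of these marks would have weight more than $12$ in $K$, and hence none of them lies in $K$. Counting the layers of the proper ancestors of $K'$ separately from the rest, we get
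\[
d(K)\le700k^2+82\lambda\cdot301k^2\le N.
\]
So Lemma~\ref{turan} applies to $K$. We place a degree mark of initial weight $1/(2N^2)$ at each gap of the resulting set $M$.

\medskip\noindent\emph{Depth marks.}
For a gap $p$, let $\delta_K(p)$ be the depth of the set of edges of $E_K$ that cover $p$. Every edge of $E_K$ covers $p_K$, so $\delta_K(p)$ does not increase as $p$ moves away from $p_K$. Moreover $\delta_K(p)\le k-1<2^\lambda$. For $0\le j<\lambda$, let
\[
I_{K,j}=\{p:\delta_K(p)\ge2^j\}.
\]
If this set is non-empty, then it consists of consecutive gaps of $K$ and contains $p_K$. In that case we place a depth mark of scale $j$ and initial weight $1/(2\lambda)$ at its first gap, and another at its last gap.

\medskip\noindent\emph{Splitting the piece.}
For $e\in E_K$, let $\tau(e)$ be the minimum of $\delta_K(p)$ over the gaps $p$ covered by $e$. Say that $e$ has \emph{right type} if the minimum is attained at its last gap, and \emph{left type} otherwise. In the latter case the minimum is attained at its first gap. If $2^j\le\tau(e)<2^{j+1}$, then $e$ has \emph{scale} $j$.

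Every non-empty set $Y$ of edges of the same type satisfies
\begin{equation}\label{eq:depth}
\delta(Y)\le\max_{e\in Y}\tau(e).
\end{equation}
Indeed, for right type, all edges of $Y$ cover the last gap of an edge of $Y$ with the smallest right endpoint. Left type is symmetric. In particular, the edges of one type with $\tau(e)=0$ contain no $k$-twist. We put all edges with $\tau(e)=0$ into $S_K$.

For $0\le j<\lambda$, define
\[
\pi_{K,j}=\frac1\lambda+\sum_{m}w_K(m)\,2^{(j-s(m))/2},
\]
where the sum is over the depth marks $m$ inherited by $K$ with $s(m)\ge j$. As $\sum_{i\ge0}2^{-i/2}<4$, we have $\sum_j\pi_{K,j}\le1+4\cdot12<50$.

The function $\tau$ is monotone along any twist whose edges have the same type. So the scales give a slicing of the remaining edges of each type into $\lambda\le k$ slices. By~\eqref{eq:depth}, the slice of scale $j$ has depth less than $2^{j+1}$. We apply Lemma~\ref{split} to each type with the numbers $\pi_{K,j}/50$, add the two resulting sets $S$ to $S_K$, and let $Q_K$ be the union of the two sets $Q$. Then $\tw(S_K)\le300k^2+2(k-1)\le301k^2$, and
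\begin{equation}\label{eq:scale}
\rb\big(\{e\in Q_K: e\text{ has scale }j\}\big)\le 2\cdot10^4k\cdot\frac{2^j}{\pi_{K,j}}.
\end{equation}
This completes the construction and proves the first assertion.

\medskip\noindent\emph{Bounding the rainbows.}
Let $R\subseteq\bigcup_KQ_K$ be a non-empty rainbow, and let $p$ be a gap covered by all of its edges. Let $K_0\supset K_1\supset\cdots$ be the arches that contain $p$. Every edge of $R$ lies in one of their pieces. Let $A$ be the set of indices $i$ such that $R$ meets $Q_{K_i}$. For $i\in A$ we have $\delta_{K_i}(p)\ge1$, and we put
\[
s_i=\lfloor\log_2\delta_{K_i}(p)\rfloor,\qquad c_i=\sum_{j=0}^{s_i}\frac{2^j}{\pi_{K_i,j}}.
\]
The edges of $R\cap Q_{K_i}$ cover $p$, so they have scale at most $s_i$. By~\eqref{eq:scale},
\begin{equation}\label{eq:R}
|R|\le2\cdot10^4k\sum_{i\in A}c_i.
\end{equation}

For $i<i'$ in $A$, say that $i$ \emph{reaches} $i'$ if $K_{i'}$ inherits one of the two depth marks of scale $s_i$ created by $K_i$. In that case $i$ also reaches every index of $A$ between $i$ and $i'$. Call $B\subseteq A$ \emph{independent} if none of its members reaches another. We claim that every independent set $B$ satisfies
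\begin{equation}\label{eq:independent}
\sum_{i\in B}2^{s_i}\le k-1.
\end{equation}
To see this, let $i<i'$ be consecutive members of $B$. The set $I_{K_i,s_i}$ contains $p\in K_{i'}$, but neither its first nor its last gap is in $K_{i'}$. So $K_{i'}$ lies strictly between $p_{K_i}$ and one of these two gaps, say $q$. Since $\delta_{K_i}(q)\ge2^{s_i}$, the piece $E_{K_i}$ contains $2^{s_i}$ nested $k$-twists whose edges cover both $p_{K_i}$ and $q$. These edges enclose every edge inside $K_{i'}$. For the last member $i$ of $B$, take any $2^{s_i}$ nested $k$-twists in $E_{K_i}$. Together, all of these $k$-twists form one nested sequence. As $\delta(E(G))\le k-1$, this proves~\eqref{eq:independent}.

Next we estimate the numbers $c_i$. Since $\pi_{K_i,j}\ge1/\lambda$, we always have $c_i\le2\lambda2^{s_i}$. Suppose that $i$ reaches $i'$ and $s_{i'}\le s_i$. Then $K_{i'}$ inherits a mark of scale $s_i$ and weight $(3/2)^{i'-i}/(2\lambda)$, and this mark contributes to $\pi_{K_{i'},j}$ for every $j\le s_{i'}$. Hence
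\[
c_{i'}\le2\lambda\left(\tfrac23\right)^{i'-i}\sum_{j=0}^{s_i}2^{(j+s_i)/2}\le8\lambda\left(\tfrac23\right)^{i'-i}2^{s_i}.
\]
Let $F_i$ consist of $i$ and all $i'\in A$ such that $i$ reaches $i'$ and $s_{i'}\le s_i$. Summing the geometric series gives
\begin{equation}\label{eq:forward}
\sum_{i'\in F_i}c_{i'}\le18\lambda2^{s_i}.
\end{equation}
Let $P_i$ consist of all $i'\in A$ such that $i'$ reaches $i$ and $s_{i'}\le s_i$. Among the members of $P_i$ with a given value $s$ of $s_{i'}$, the earliest reaches all the others. Applying~\eqref{eq:forward} to this earliest member for each $s$, we get
\begin{equation}\label{eq:backward}
\sum_{i'\in P_i}c_{i'}\le\sum_{s=0}^{s_i}18\lambda2^s\le36\lambda2^{s_i}.
\end{equation}

Finally, choose an independent set $B$ greedily, considering the indices of $A$ in non-increasing order of $s_i$. Every index of $A$ then belongs to $F_i\cup P_i$ for some $i\in B$. By~\eqref{eq:independent}, \eqref{eq:forward} and~\eqref{eq:backward},
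\[
\sum_{i\in A}c_i\le54\lambda\sum_{i\in B}2^{s_i}\le54\lambda k.
\]
Now~\eqref{eq:R} gives $|R|\le108\cdot10^4k^2\lambda$, which is the second assertion.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{lower} and the lower bound in Theorem~\ref{separated}. Let $m=k-1$. We first show how to thicken a matching without creating a thick pattern.

\begin{lemma}\label{blowup}
Let $H$ be an ordered matching with no $k$-twist and no $k$-rainbow, in which every stack has at most $a$ edges, where $a\ge1$. Then there is an ordered matching $H^*$ with no $k$-thick pattern and with mixed page number at least $m|E(H)|/a$. If $H$ is separated, then so is $H^*$.
\end{lemma}

\begin{proof}
Choose an integer $L>m|E(H)|/a$. Replace each vertex of $H$ with $Lm$ consecutive vertices, and each edge with a \emph{bundle} of $L$ nested $m$-twists on the corresponding vertices. Let $H^*$ be the resulting matching. Edges in different bundles cross or nest exactly when the corresponding edges of $H$ do. Two edges in the same bundle cross only if they belong to the same one of its $L$ twists.

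Every $k$-twist of $H^*$ meets at least two bundles, and the bundles that it meets pairwise cross. So if one $k$-twist encloses another, then they meet no common bundle. A $k$-thick rainbow in $H^*$ would therefore give a $k$-rainbow in $H$.

Now let $R$ and $R'$ be $k$-rainbows such that every edge of $R$ crosses every edge of $R'$. Suppose that some bundle meets $R$ and contains an edge $e'\in R'$. Any other bundle meeting $R$ would nest with this one, so $R$ lies within this bundle. But then $e'$ crosses two nesting edges of its own bundle, which is impossible. So $R$ and $R'$ meet no common bundle, and a $k$-thick twist in $H^*$ would give a $k$-twist in $H$.

Lastly, consider a partition of $E(H^*)$ into $s$ stacks and $q$ queues. We may assume that $q<L$. A queue meets at most one of the $L$ twists in each bundle, so every bundle has a twist that avoids all the queues. Thus every bundle meets at least $m$ stacks. Each stack meets at most $a$ bundles, and so $sa\ge m|E(H)|$.
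\end{proof}

Taking $H$ to be an $m$-twist and $a=1$ completes the proof of Theorem~\ref{separated}. For Theorem~\ref{lower} we use a variant of the circle graph constructions of Kostochka~\cite{kostochka} and Davies~\cite{davies}, in which we also need to control the rainbows.

\begin{lemma}\label{harmonic}
There is an ordered matching $H$ with at least $\frac12m^2\ln k$ edges that has no $k$-twist, no $k$-rainbow, and no stack of more than $4m$ edges.
\end{lemma}

\begin{proof}
Start with the multigraph on $[2m]$ that has $\lfloor m/j\rfloor$ parallel edges between $i$ and $i+j$ for all $i,j\in[m]$. We call $j$ the \emph{length} of these edges. The number of edges is
\[
m\sum_{j=1}^m\left\lfloor\frac mj\right\rfloor\ge\frac{m^2}2\sum_{j=1}^m\frac1j\ge\frac{m^2}{2}\ln k.
\]
To obtain $H$, split each vertex into consecutive vertices, one for each incident edge. The right endpoints come first, by increasing length, followed by the left endpoints, by decreasing length. Parallel edges are put in the same order at both ends. Two edges then cross in $H$ exactly when they were parallel or crossing in the multigraph.

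Two nesting edges of $H$ have different lengths, so every rainbow has at most $m$ edges. Suppose that a twist uses $q$ parallel classes. Their endpoints in the multigraph can be listed as $u_1<\dots<u_q<v_1<\dots<v_q$, where the $i$th class joins $u_i$ to $v_i$. So each class has length at least $q$, and the twist has at most $q\cdot m/q=m$ edges. A stack of $H$ corresponds to a simple outerplanar graph on $[2m]$, and so has at most $4m$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Apply Lemma~\ref{blowup} to the matching $H$ of Lemma~\ref{harmonic}, with $a=4m$. The resulting matching has no $k$-thick pattern, and its mixed page number is at least $\frac14|E(H)|\ge\frac18(k-1)^2\ln k$.
\end{proof}

\end{document}
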